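\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\HFhat}{\widehat{\mathrm{HF}}}
\newcommand{\HFLhat}{\widehat{\mathrm{HFL}}}
\newcommand{\CFLhat}{\widehat{\mathrm{CFL}}}

\title{L-space cable links and Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and Hom determined which cable links are L-space links. We give a short proof of their theorem which uses no bordered Floer homology, no gluing theorem and no cabling formula for a Floer invariant. The obstruction is a lower bound for the Seifert genus of a two-component L-space link, obtained from a Mayer--Vietoris sequence and applied to the annulus between two components of the cable. The theorem of Hedden and Hom on cable knots is not assumed, and we reprove it by a divisibility argument.
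\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o assign to every closed oriented $3$-manifold $Y$ a finite-dimensional vector space $\HFhat(Y)$ over $\F=\Z/2\Z$. If $Y$ is a rational homology sphere, its Euler characteristic is $|H_1(Y;\Z)|$ \cite{OSprop}, so that
\begin{equation}\label{eq:parity}
\dim\HFhat(Y)=|H_1(Y;\Z)|+2k\qquad\text{for some integer } k\ge 0.
\end{equation}
One calls $Y$ an \emph{L-space} when $k=0$. A link in $S^3$ is an \emph{L-space link} if every integral surgery on it with all coefficients large enough is an L-space. This property does not depend on the orientations of the components. An L-space link with one component is an \emph{L-space knot}.

Fix integers $r,m\ge1$ and an integer $n$ prime to $m$. The cable link $K_{rm,rn}$ of a knot $K\subset S^3$ is a union of $r$ disjoint curves on the boundary of a tubular neighborhood $N(K)$, each homologous to $m$ longitudes plus $n$ meridians. We write $g$ for the Seifert genus. The following classification is due to Hedden \cite{Hedden} and Hom \cite{Hom} for $r=1$, and to Gorsky and Hom \cite[Theorem 2]{GH} in general.

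\begin{Theorem}[\cite{GH,Hedden,Hom}]\label{thm:main}
Suppose that $rm>1$.
\begin{enumerate}[label=(\alph*)]
\item For a nontrivial knot $K$, the link $K_{rm,rn}$ is an L-space link precisely when $K$ is an L-space knot and $n/m\ge 2g(K)-1$.
\item For the unknot $K$, the link $K_{rm,rn}=T(rm,rn)$ is an L-space link precisely when $n\ge0$ or $T(rm,rn)$ is the unknot or the Hopf link.
\end{enumerate}
\end{Theorem}

\begin{remark}
In \cite{GH} the criterion in (a) is stated without restrictions. The condition $rm>1$ is needed because $K_{1,n}=K$. For the unknot, (b) agrees with that criterion except in the range $-1\le n/m<0$, where a correction is needed: the left-handed trefoil $T(3,-2)$ is not an L-space knot.
\end{remark}

The difficult part of Theorem \ref{thm:main} is the necessity of the inequality. For $m>1$, Gorsky and Hom deduce it from \cite{Hom}, which relies on Van Cott's results on the invariant $\tau$ of cables \cite{VanCott}. For $m=1$, they compute a bordered invariant with the loop calculus of Hanselman and Watson \cite{HW} and apply a gluing theorem. S.~Rasmussen \cite{Rasmussen} later found all rational L-space surgeries on these links, using a generalized Jankins--Neumann formula and another gluing theorem. Recently Zhang \cite{Zhang} recovered the case $m=1$ from a cabling module over Zemke's surgery algebra.

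For all $r\ge2$ and all $m$ at once, we replace these arguments by the following inequality.

\begin{Theorem}\label{thm:genus}
Let $L=L_1\cup L_2$ be an oriented L-space link, and let $F$ be a connected Seifert surface for $L$. Then
\[
g(L_1)+g(L_2)+\lk(L_1,L_2)\le g(F)+1.
\]
\end{Theorem}

\noindent We prove it in Section \ref{sec:genus}. Two components of $K_{rm,rn}$ cobound an annulus, so Theorem \ref{thm:genus} gives $mn\ge 2g(K_{m,n})-1$ for an L-space cable link. This says that the reducible surgery on $K_{m,n}$ is an L-space, and Theorem \ref{thm:main}(a) follows. When $r=1$ there is no second component, and we get the same inequality by counting modulo $m$. These deductions are in Section \ref{sec:surgery}, and torus links are treated in Section \ref{sec:examples}. We do not revisit the computations of link Floer homology that form the second part of \cite{GH}.

Several ideas are borrowed. Our proof of sufficiency is that of \cite{GH}, with Y.~Liu's surgery induction \cite{YLiu} written out. The comparison of ranks at the reducible slope comes from \cite{Hom}. Our change is to reduce it modulo $m$, in the spirit of the obstructions to reducible surgery in \cite{HLZ,Jabuka}. The Mayer--Vietoris sequence below is a coarse form of the iterated cone of Gorsky and N\'emethi \cite{GN}. B.~Liu \cite{BLiu} used that cone to compute $\HFLhat$ and the Thurston norm of all two-component L-space links; Theorem \ref{thm:genus} is closely related to her work but needs none of that computation. The annulus bounded by a two-component cable is also central to the detection results of Binns and Dey \cite{BD}.

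\section{Cable links and the reducible slope}\label{sec:surgery}

Here we deduce Theorem \ref{thm:main}(a) from Theorem \ref{thm:genus}. Put
\[
J=K_{m,n},\qquad l=mn.
\]
The torus $\partial N(K)$ induces the framing $l$ on $J$, so $K_{rm,rn}$ consists of $r$ copies of $J$ which are parallel in this framing. We use two classical formulas \cite{Gordon,Schubert}:
\begin{align}
S^3_l(J)&\cong S^3_{n/m}(K)\,\#\,L(m,n),\label{eq:reducible}\\
2g(J)-1&=m\bigl(2g(K)-1+|n|\bigr)-|n|.\label{eq:schubert}
\end{align}
In particular, $J$ is nontrivial if $K$ is. Lens spaces are L-spaces, and $\dim\HFhat$ is multiplicative under connected sum \cite{OSprop}. Hence
\begin{equation}\label{eq:kunneth}
\dim\HFhat(S^3_l(J))=m\cdot\dim\HFhat(S^3_{n/m}(K)),
\end{equation}
and $S^3_l(J)$ is an L-space if and only if $S^3_{n/m}(K)$ is.

We also use three general facts about L-space surgeries.

\begin{theorem}[{\cite[Corollary 1.4 and Section 9]{OSrational}}]\label{thm:slopes}
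Let $K'\subset S^3$ be a nontrivial knot, and let $p\ne0$ and $q>0$ be coprime. If $p>0$ and $S^3_{p/q}(K')$ is an L-space, then $K'$ is an L-space knot. If $K'$ is an L-space knot, then
\[
\dim\HFhat(S^3_{p/q}(K'))=p+2\max\bigl(0,\ q(2g(K')-1)-p\bigr),
\]
so that $S^3_{p/q}(K')$ is an L-space exactly when $p/q\ge2g(K')-1$.
\end{theorem}

\begin{lemma}[{\cite[Proposition 2.1]{OSlens}}]\label{lem:triad}
Let $Y_\lambda$ and $Y_{\lambda+\mu}$ be the surgeries on a knot in $Y$ along a longitude $\lambda$ and along $\lambda+\mu$, where $\mu$ is the meridian. If $Y$ and $Y_\lambda$ are L-spaces and $|H_1(Y_{\lambda+\mu})|=|H_1(Y)|+|H_1(Y_\lambda)|$, then $Y_{\lambda+\mu}$ is an L-space.
\end{lemma}

\begin{lemma}[{\cite[Lemma 1.10]{YLiu}}]\label{lem:sublink}
Sublinks of L-space links are L-space links.
\end{lemma}

We start with the construction of L-space surgeries.

\begin{proposition}\label{prop:if}
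If $l>0$ and $S^3_l(J)$ is an L-space, then $K_{rm,rn}$ is an L-space link for every $r$.
\end{proposition}

\begin{proof}
For $a=(a_1,\dots,a_r)$, let $Y(a)$ be the $(l+a_1,\dots,l+a_r)$-surgery on $K_{rm,rn}$. Its linking matrix has entries $l+a_i$ on the diagonal and $l$ elsewhere. Let $D(a)$ be the determinant, so that $|H_1(Y(a))|=D(a)$ whenever $D(a)>0$. We show that $D(a)>0$ and $Y(a)$ is an L-space if $a_1\ge0$ and $a_2,\dots,a_r\ge1$. The induction is on $r$, starting from $Y=S^3$ and $D=1$ for $r=0$, and then on $a_1$. Write $a'=(a_2,\dots,a_r)$.

Let $a_1=0$. After $l$-surgery on the first component, the other components bound disjoint meridian disks of the new solid torus, and these disks induce the framing $l$. So $Y(0,a')$ is the connected sum of $S^3_l(J)$ with lens spaces of orders $a_2,\dots,a_r$, and is an L-space. Subtracting the first row from the others gives $D(0,a')=la_2\cdots a_r>0$.

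Linearity of the determinant in the first row gives
\[
D(a_1+1,a')=D(a_1,a')+D(a').
\]
Lemma \ref{lem:triad}, applied to the first component as a knot in $Y(a')$, now takes us from $a_1$ to $a_1+1$.
\end{proof}

The next two propositions give the converse.

\begin{proposition}\label{prop:link}
If $r\ge2$ and $K_{rm,rn}$ is an L-space link, then $l\ge2g(J)-1$.
\end{proposition}

\begin{proof}
Two components $L_1$ and $L_2$ cobound an annulus $F\subset\partial N(K)$, and they form an L-space link by Lemma \ref{lem:sublink}. Orient them as the boundary of $F$. They then run in opposite directions, so $\lk(L_1,L_2)=-l$. Theorem \ref{thm:genus} gives $2g(J)-l\le1$.
\end{proof}

\begin{proposition}\label{prop:knot}
If $m\ge2$ and $J$ is a nontrivial L-space knot, then $l\ge2g(J)-1$.
\end{proposition}

\begin{proof}
Note that $n\ne0$, and put $d=\dim\HFhat(S^3_{n/m}(K))$. If $l<2g(J)-1$, then Theorem \ref{thm:slopes} and \eqref{eq:kunneth} give
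\[
2(2g(J)-1)-mn=md,\qquad\text{that is,}\qquad 2g(J)-1=m\cdot\frac{d+n}{2}.
\]
By \eqref{eq:parity}, $d+n$ is even, so $m$ divides $2g(J)-1$. By \eqref{eq:schubert}, $m$ then divides $n$. This contradicts $\gcd(m,n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $K$ be an L-space knot with $n/m\ge2g(K)-1$. Then $n>0$, and $S^3_{n/m}(K)$ is an L-space by Theorem \ref{thm:slopes}. Hence so is $S^3_l(J)$, and Proposition \ref{prop:if} applies.

Now let $K_{rm,rn}$ be an L-space link. By Lemma \ref{lem:sublink}, the nontrivial knot $J$ is an L-space knot. Proposition \ref{prop:link} (if $r\ge2$) or Proposition \ref{prop:knot} (if $r=1$) gives $l\ge2g(J)-1>0$. Thus $n>0$, and $S^3_l(J)$ is an L-space by Theorem \ref{thm:slopes}. Hence so is $S^3_{n/m}(K)$. A last application of Theorem \ref{thm:slopes} shows that $K$ is an L-space knot and $n/m\ge2g(K)-1$.
\end{proof}

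\section{A genus bound for L-space links}\label{sec:genus}

\subsection{The link Floer complex}

We recall the definitions from \cite{OSlinks}. Let $L=L_1\cup L_2$ be an oriented link with linking number $\ell$. An admissible Heegaard diagram with basepoints $w_i,z_i$ on $L_i$ gives a complex $C(L)$, freely generated over $\F[U_1,U_2]$ by finitely many intersection points $x$. It is $\Z$-graded, with $\partial$ of degree $-1$ and $U_i$ of degree $-2$. Its homology is $\mathrm{HF}^-(S^3)=\F[U]$, with $1$ in degree $0$ and each $U_i$ acting as $U$.

Every $x$ has an Alexander grading $A(x)\in(\Z+\ell/2)^2$, and we set
\[
A(U_1^iU_2^jx)=A(x)-(i,j).
\]
A holomorphic disk $\phi$ from $x$ to $y$ contributes the term $U_1^{n_{w_1}(\phi)}U_2^{n_{w_2}(\phi)}y$ to $\partial x$, and
\begin{equation}\label{eq:alex}
A_i(x)-A_i(y)=n_{z_i}(\phi)-n_{w_i}(\phi).
\end{equation}
Write $u\preceq v$ if $u_1\le v_1$ and $u_2\le v_2$. By \eqref{eq:alex}, the monomials $U_1^iU_2^jx$ with Alexander grading $\preceq v$ span a subcomplex $A^-(L;v)$. We allow $v_i=\infty$, which imposes no condition on the $i$th coordinate. The points $x$ with $A(x)=v$, together with the disks that miss all four basepoints, form a complex $\CFLhat(L,v)$ with homology $\HFLhat(L,v)$. For a knot the same definitions apply with one variable and $A(x)\in\Z$.

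We need the following standard properties.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:forget} \emph{Forgetting a component} \cite[Proposition 7.1]{OSlinks}. There is a homotopy equivalence $A^-(L;(s,\infty))\simeq A^-(L_1;s-\ell/2)$ that preserves degrees, and similarly for $L_2$.
\item\label{F:large} \emph{Large surgery} \cite[Theorem 12.1]{MO}. If $L$ is an L-space link or knot, then $H_*(A^-(L;v))\cong\F[U]$ for all $v$, with each $U_i$ acting as $U$.
\item\label{F:tau} \emph{L-space knots} \cite{OSgenus,OSlens}. An L-space knot $K'$ has $\tau(K')=g(K')$. Here $\tau(K')$ is the least $s$ for which the image of $A^-(K';s)$ in $C(K')/U$ contains a cycle generating $\HFhat(S^3)$.
\item\label{F:adj} \emph{Adjunction} (\cite[Theorem 5.1]{OSknots} with \cite[Theorem 1.1]{OSlinks}; see also \cite{Ni}). If $F$ is a connected Seifert surface for $L=L_1\cup L_2$ and $\HFLhat(L,v)\ne0$, then $v_1+v_2\le g(F)+1$.
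\end{enumerate}

The next lemma is well known.

\begin{lemma}\label{lem:vanish}
Let $L$ be a two-component L-space link and $K'$ an L-space knot. Then
\[
H_{-1}(A^-(L;v))=0\ \text{ for all } v,\qquad H_0\bigl(A^-(K';g(K')-1)\bigr)=0.
\]
\end{lemma}

\begin{proof}
A high power of $U_1U_2$ maps $C(L)$ into $A^-(L;v)$, so the map $H_*(A^-(L;v))\to H_*(C(L))$ induced by inclusion is nonzero. By \ref{F:large} it is a homomorphism of $\F[U]$-modules from $\F[U]$ to $\F[U]$, so it is injective. Its target vanishes in odd degrees, which proves the first claim.

The corresponding map for $K'$ is injective for the same reason. A nonzero class in $H_0(A^-(K';g(K')-1))$ would therefore map to $1\in\mathrm{HF}^-(S^3)$, and hence to the generator of $\HFhat(S^3)$ on setting $U=0$. This contradicts \ref{F:tau}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:genus}}

Put $b_i=g(L_i)+\ell/2$ and $b=(b_1,b_2)$. Consider the subcomplexes
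\[
C_1=A^-(L;(b_1-1,\infty)),\qquad C_2=A^-(L;(\infty,b_2-1))
\]
of $C=C(L)$. Their intersection is $A^-(L;(b_1-1,b_2-1))$. By \ref{F:forget}, $C_i\simeq A^-(L_i;g(L_i)-1)$, and $L_i$ is an L-space knot by Lemma \ref{lem:sublink}. So Lemma \ref{lem:vanish} shows that both outer terms vanish in the Mayer--Vietoris sequence
\[
H_0(C_1)\oplus H_0(C_2)\longrightarrow H_0(C_1+C_2)\longrightarrow H_{-1}(C_1\cap C_2).
\]
Thus $H_0(C_1+C_2)=0$. Since $H_0(C)=\F$, the quotient $Q=C/(C_1+C_2)$ is not acyclic.

The complex $Q$ has a finite basis, consisting of the monomials $U_1^iU_2^jx$ with $A(x)\succeq b+(i,j)$. Filter it by giving such a monomial the weight $A_1(x)+A_2(x)-2i-2j$. By \eqref{eq:alex}, a disk lowers the weight by the sum of its multiplicities at the four basepoints. The associated graded complex is therefore
\[
\bigoplus_{i,j\ge0}\ \ \bigoplus_{v\succeq b+(i,j)}U_1^iU_2^j\cdot\CFLhat(L,v).
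\]
It cannot be acyclic, so $\HFLhat(L,v)\ne0$ for some $v\succeq b$. By \ref{F:adj},
\[
g(L_1)+g(L_2)+\ell=b_1+b_2\le v_1+v_2\le g(F)+1.
\]
This proves the theorem. \qed

\section{Examples}\label{sec:examples}

\subsection{The boundary case}

Let $K$ be a nontrivial L-space knot and let $n=2g(K)-1$. Then $K_{2,2n}$ is an L-space link by Proposition \ref{prop:if}. When it is oriented as the boundary of an annulus, both sides of the inequality in Theorem \ref{thm:genus} equal $1$. So the inequality is sharp for components of every positive genus.

\subsection{Torus links}

It remains to treat cables of the unknot.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
If $n>0$, then $S^3_l(J)$ is a connected sum of lens spaces by \eqref{eq:reducible}, and Proposition \ref{prop:if} applies. This covers the unknot and the Hopf link, which is $T(2,2)$ as an unoriented link. If $n=0$, the link is an unlink, and its positive integral surgeries are connected sums of lens spaces.

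Suppose that $n<0$ and $T(rm,rn)$ is an L-space link. If $r=1$, then $J$ is the unknot by Proposition \ref{prop:knot}. If $r\ge2$, then $mn\ge-1$ by Proposition \ref{prop:link}, so the link is $T(r,-r)$. For $r=2$ this is the Hopf link. By Lemma \ref{lem:sublink}, it remains to exclude $T(3,-3)$.

Let $a\ge4$, and consider the negative definite tree with a central vertex $E_0$ of weight $-1$ and three leaves $E_1,E_2,E_3$ of weight $-a$. Blowing down $E_0$ shows that the boundary of this plumbing is, up to orientation, the $(a-1,a-1,a-1)$-surgery on $T(3,-3)$. The boundary of a negative definite plumbing tree of spheres is an L-space only if the tree is rational \cite{Nemethi}. Rationality requires $Z^2+\kappa\cdot Z<0$ for every nonzero effective cycle $Z$, where $\kappa\cdot E_i=-E_i^2-2$ \cite{Artin}. But $Z=2E_0+E_1+E_2+E_3$ has $Z^2=8-3a$ and $\kappa\cdot Z=3a-8$. So none of these surgeries is an L-space.
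\end{proof}

\end{document}
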